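\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title{KPZ universality of the web distance for non-simple coalescing random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
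The web distance counts the jumps needed to travel along a system of coalescing random walks.
For simple random walks it converges to the directed landscape, and the proofs rest on planarity and exact solvability.
We prove this limit for every aperiodic step distribution with an exponential moment, so the walks may cross.
It holds whenever the displacement after $n$ steps, measured from the mean, is much larger than $\sqrt n$ and at most of order $n^{5/7}/\log^{10}n$.
The exponent $5/7$ is optimal for the universal centring.
For bounded steps we find the exact threshold above which the distance between two points has the same limit.
We also prove the hypograph limit of the Brownian web distance predicted by Vet\H o and Vir\'ag.
\end{abstract}

\section{Introduction}

\subsection{The discrete web distance for general steps}

Let $\zeta$ be an integer-valued random variable with mean $v$ and variance $\sigma^2$.
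Throughout the paper we assume that $\E e^{c|\zeta|}<\infty$ for some $c>0$, and that the differences of the points in the support of $\zeta$ generate $\Z$.
Attach independent copies $\zeta_{(i,a)}$ of $\zeta$ to the points of $\Z^2$, where the first coordinate is time.
The \emph{web path} from $(i,a)$ is given by
\[
Y_{(i,a)}(i)=a,\qquad Y_{(i,a)}(j+1)=Y_{(i,a)}(j)+\zeta_{(j,Y_{(i,a)}(j))},\qquad j\ge i.
\]
Two web paths move independently until they meet, and then they coalesce.
Unless $\zeta$ takes only two values, they can cross without meeting.
We call $a-vi$ the \emph{height} of the point $(i,a)$.

The jumps between web paths are governed by two parameters: a finite or infinite interval $S\subseteq\Z$ that contains the support of $\zeta$, and an integer $J\ge1$, the range of one jump.

\begin{definition}\label{def:D}
A path is a function $\pi:\{i,\dots,j\}\to\Z$ with increments in $S$. Its cost is
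\[
|\pi|=\sum_{l=i}^{j-1}\left\lceil\frac{|\pi(l+1)-\pi(l)-\zeta_{(l,\pi(l))}|}{J}\right\rceil.
\]
The web distance $D(i,a;j,b)$ is the least cost of a path from $(i,a)$ to $(j,b)$, or $\infty$ if there is none.
The distance to a half-line is $H(i,a;j,b)=\min_{b'\ge b}D(i,a;j,b')$.
\end{definition}

If $\zeta$ is uniform on $S=\{0,1\}$, then the map $(i,a)\mapsto(i,2a-i)$ turns $D$ into the random walk web distance of Vet\H o and Vir\'ag \cite{VV}.
They proved that its diffusive limit is the Brownian web distance $D^\Br$, which counts jumps between paths of the Brownian web.
Belair \cite{Bel} extended the diffusive limit to non-simple walks.
Up to the convention at the starting time, the case $S=\Z$ above is his model with spatial jumps of size at most $J$.
If $S$ is finite and $J\ge|S|$, then $D$ is the first passage time in which web edges have weight $0$ and all other edges have weight $1$.

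\subsection{Boundaries of balls}

The upper boundary of the ball of radius $k$ around the origin is
\[
R_k(t)=\max\{b:D(0,0;t,b)\le k\}.
\]
Thus
\begin{equation}\label{inverse}
H(0,0;t,b)\le k\quad\Longleftrightarrow\quad R_k(t)\ge b.
\end{equation}
For independent standard Brownian motions $B_0,B_1,\dots$, define the Brownian last passage values
\[
L_k(t)=\max_{0=t_{-1}\le t_0\le\dots\le t_k=t}\ \sum_{j=0}^k\big(B_j(t_j)-B_j(t_{j-1})\big).
\]
An event depending on $n$ has \emph{overwhelming probability} if its complement has probability $O(n^{-A})$ for every $A$.
We write $\lambda=\lceil\log^2n\rceil$.
Our first result is a strong approximation for all the boundaries at once.

\begin{theorem}\label{thm:strong}
For each $n$ the web can be coupled with $B_0,B_1,\dots$ so that, with overwhelming probability,
\[
|R_k(t)-vt-\sigma L_k(t)|\le(k+1)\log^{22}n\qquad\text{for all integers }0\le k,t\le n.
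\]
The probability bound is uniform in $1\le J\le2\lambda$.
\end{theorem}

For simple walks, the boundary curves are exactly random walks reflected off each other.
This was found in \cite{VV} by planar duality, and it is the idea that we start from.
For general steps there is no dual web, and the reflection is not exact: a web path from the interior of the ball can overtake the boundary far away from $R_{k-1}$.
The main work is to show that these events add only a power of $\log n$ to each boundary.

\subsection{KPZ universality}

The directed landscape $\cL$ of \cite{DOV} is a random continuous function on $\R^4_\uparrow=\{(x,s;y,t):s<t\}$.
We say that $f_n\to\cL$ \emph{locally uniformly in law} if there is a coupling in which $\sup_K|f_n-\cL|\to0$ in probability for every compact $K\subset\R^4_\uparrow$.

Theorem 1.7 of \cite{VV} states that the Brownian web distance to a fixed half-line converges to $\cL(0,0;\cdot,\cdot)$ under a shear of strength $m\to\infty$.
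Dauvergne and Zhang \cite{DZ} proved convergence to the full landscape, both for the Brownian web and for the simple random walk web.
Ransford, Vet\H o and Vir\'ag \cite{RVV} identified $H$ for simple walks with the exactly solvable Sepp\"al\"ainen--Johansson model.
For non-simple walks, combining \cite{Bel} and \cite{DZ} addresses only the iterated limit, in which $n\to\infty$ before $m\to\infty$.

We take the two limits together. Let $m=m_n$ satisfy
\begin{equation}\label{range}
m\to\infty,\qquad m\le\frac{n^{3/14}}{\log^{10}n}.
\end{equation}
To $p=(x,s)\in\R^2$ assign the lattice point
\[
[p]=[x,s]=\Big(\lfloor ns\rfloor,\ \big\lfloor v\lfloor ns\rfloor+2\sigma\sqrt n\,(sm+xm^{1/3})\big\rfloor\Big),\]
and set
\begin{equation}\label{defHn}
\cH_n(x,s;y,t)=\frac{(t-s)m^2+2(y-x)m^{4/3}-H([x,s];[y,t])}{m^{2/3}}.
\end{equation}
Define $\cD_n$ in the same way with $D$ in place of $H$.
The following is our main theorem.

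\begin{theorem}\label{thm:main}
For every $\zeta$, $S$, $J$ as above and every sequence $m$ satisfying \eqref{range},
\begin{equation}\label{mainlimit}
\cH_n\to\cL\qquad\text{locally uniformly in law.}
\end{equation}
\end{theorem}

The scaling depends on the model only through $v$ and $\sigma$.
The height gained in $n$ steps is $2\sigma m\sqrt n$, which gives the range quoted in the abstract.
The optimal paths converge too.

\begin{corollary}\label{cor:geo}
Fix $p=(x,s)$ and $q=(y,t)$ with $s<t$, and let $\pi_n$ be any path that attains $H([p];[q])$. Then
\[
\bar\pi_n(r)=m^{-1/3}\left(\frac{\pi_n(\lfloor nr\rfloor)-v\lfloor nr\rfloor}{2\sigma\sqrt n}-rm\right),\qquad r\in[s,t],
\]
converges in law, in the uniform norm, to the geodesic of $\cL$ from $p$ to $q$.
\end{corollary}

The condition $m\to\infty$ is necessary because $H$ is integer-valued.
The upper bound in \eqref{range} is optimal up to the logarithm, even for symmetric walks.

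\begin{proposition}\label{prop:sharp}
Let $\zeta$ be uniform on $\{0,1\}$, let $S=\Z$, and suppose that $\liminf m/n^{3/14}>0$.
Then \eqref{mainlimit} holds for at most one value of $J$.
\end{proposition}

We pass from random walks to Brownian motions by the Koml\'os--Major--Tusn\'ady coupling.
This step goes back to Glynn and Whitt \cite{GW}, and to Bodineau and Martin \cite{BM} and Baik and Suidan \cite{BS} for Tracy--Widom limits in thin rectangles.
See \cite{MZ} for the landscape limit in that setting, and \cite{GRSZ} for random walks in random environment.
Our bound on the number $m^2$ of jumps has the exponent $3/7$ of \cite{BM}.

Next we replace the half-line by its endpoint. Hitting a given point has an extra cost, and this produces a second threshold.

\begin{theorem}\label{thm:point}
Assume \eqref{range}.
\begin{enumerate}
\item[(a)] The function $\sup_{0\le z\le m^{-2/3}}\cD_n(x,s;y+z,t)$ converges to $\cL$ locally uniformly in law.
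\item[(b)] Let $\zeta$ be bounded. Then $\cD_n\to\cL$ locally uniformly in law if and only if $m/(\log n)^{3/2}\to\infty$.
If this condition fails, then even $\cD_n(0,0;0,1)$ does not converge in law to $\cL(0,0;0,1)$.
\end{enumerate}
\end{theorem}

Part (a) implies that the hypograph of $\cD_n$ converges locally to that of $\cL$, also when the times $s,t$ are kept fixed.
The same holds in the continuum. Let
\[
\cD^\Br_m(x,s;y,t)=\frac{(t-s)m^2+2(y-x)m^{4/3}-D^\Br(s,2sm+2xm^{1/3};t,2tm+2ym^{1/3})}{m^{2/3}}.
\]

\begin{corollary}\label{cor:Br}
As $m\to\infty$, the function $\sup_{0\le z\le m^{-2/3}}\cD^\Br_m(x,s;y+z,t)$ converges to $\cL$ locally uniformly in law.
\end{corollary}

At $s=0$ and $t=1$ this is, after a reflection, the hypograph convergence to the Airy sheet that is predicted after Conjecture 1.9 in \cite{VV}.

We do not treat fixed directions, where $m\asymp\sqrt n$.
For simple walks these are covered by \cite{VV,DZ}.
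For general steps we expect the landscape limit to persist beyond \eqref{range} with a model-dependent centring, but we have no proof of this.

Section~\ref{s:prelim} collects the results that we quote.
In Section~\ref{s:prop} we state the approximate reflection property and deduce Theorem~\ref{thm:strong}.
Theorem~\ref{thm:main}, Corollary~\ref{cor:geo} and Proposition~\ref{prop:sharp} are proved in Section~\ref{s:KPZ}.
Theorem~\ref{thm:point} and Corollary~\ref{cor:Br} are proved in Section~\ref{s:point}.
The proof of the approximate reflection is deferred to Section~\ref{s:reflection}.

\section{The web and the directed landscape}\label{s:prelim}

The positive constants $c,C$ may change from line to line, and $n$ is always large.
Bernstein's inequality gives
\begin{equation}\label{bernstein}
\P\Big(\max_{s\le t}|Y_{(0,0)}(s)-vs|>u\sqrt t\Big)\le2\exp\big(-c\min(u^2,u\sqrt t)\big).
\end{equation}
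Hence the following event has overwhelming probability.
\begin{description}
\item[$\Omega_n$:] For all $|i|,|a|,t\le n^2$, the web path from $(i,a)$ changes its height by at most $\lambda\sqrt t$ in its first $t$ steps. In particular $|\zeta_{(i,a)}-v|\le\lambda$.
\end{description}
Suppose that $\Omega_n$ holds and $J\le2\lambda$.
A path that starts within $O(n)$ of the origin, and has duration and cost $O(n)$, then stays in the box $[-n^2,n^2]^2$.

Until they meet, the difference of two web paths is an irreducible symmetric random walk with finite variance.
By \cite[Section 32]{Spi}, see also \cite[Section 2]{NRS},
\begin{equation}\label{coal}
\P\big(Y_{(0,0)}(t)\ne Y_{(0,1)}(t)\big)\le Ct^{-1/2}.
\end{equation}
We use three standard consequences.
\begin{itemize}
\item The web paths from $d+1$ consecutive sites occupy on average at most $1+Cdt^{-1/2}$ sites after $t$ steps.
\item They have all coalesced by then, except with probability $Cdt^{-1/2}$.
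\item The probability that a given site is reached by some web path started $t$ steps earlier is at most $Ct^{-1/2}$.
\end{itemize}
For the last one, note that the mean number of $a$ with $Y_{(0,a)}(t)=0$ is one.
If there is such an $a$, the smallest one satisfies $Y_{(0,a-1)}(t)\ne Y_{(0,a)}(t)=0$.
By translation invariance, the sum over $a$ of the probabilities of these events is the left side of \eqref{coal}.

By \cite{KMT}, a random walk $W$ with step $\zeta$ can be coupled with a standard Brownian motion $B$ so that
$\max_{t\le n}|W(t)-vt-\sigma B(t)|\le C\log n+u$, the maximum being over integers, except with probability $Ce^{-cu}$.

We need two facts on Brownian last passage percolation.
First, by \cite[Theorem 1.5]{DOV},
\begin{equation}\label{DOV}
N^{1/6}\Big(L_{\lfloor tN\rfloor}(t+2yN^{-1/3})-2t\sqrt N-2yN^{1/6}\Big)\to\cL(0,0;y,t)
\end{equation}
in law as $N\to\infty$, uniformly on compact subsets of $\R\times(0,\infty)$.
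Second, $L_k(1)$ has the law of the largest eigenvalue of a GUE matrix of size $k+1$ \cite{Bar,GTW}.
Therefore \cite[Theorem 1]{LR} gives
\begin{equation}\label{LR}
\P\big(L_k(1)\le2\sqrt{k+1}\,(1-\eps)\big)\le Ce^{-ck^2\eps^3},\qquad 0<\eps\le1.
\end{equation}

The law of $\cL$ is invariant under translations and under the reflection of space \cite{DOV,DV}.
The variable $\cL(0,0;0,1)$ has the GUE Tracy--Widom law, which has a positive density.
We identify the limit through the following characterization.

\begin{theorem}[{\cite[Theorem 1.1 and Remark 1.2]{DZ}}]\label{thm:DZ}
Let $\cM$ be a random real function on the points of $\R^4_\uparrow$ with rational coordinates. Suppose that
\begin{enumerate}
\item $\cM(o;p)+\cM(p;q)\le\cM(o;q)$ whenever the times of $o,p,q$ increase strictly;
\item for $s_1<\dots<s_k$, the functions $\cM(\cdot,s_i;\cdot,s_{i+1})$ are independent;
\item for each $p$, the finite-dimensional distributions of $\cM(p;\cdot)$ are those of $\cL(p;\cdot)$.
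\end{enumerate}
Then $\cM$ extends continuously to a directed landscape.
\end{theorem}

\section{Properties of the web distance}\label{s:prop}

\subsection{Crossing paths}

The next lemma replaces planarity.

\begin{lemma}\label{lem:cross}
Let $\pi,\pi'$ be paths on $\{i,\dots,j\}$ with $\pi(i)\le\pi'(i)$ and $\pi(j)\ge\pi'(j)$.
Suppose that $|\zeta_{(l,\pi(l))}-\zeta_{(l,\pi'(l))}|\le\rho$ for all $i\le l<j$.
Then the starting point of either path is joined to the endpoint of the other at cost at most $|\pi|+|\pi'|+\lceil\rho/J\rceil$.
\end{lemma}

\begin{proof}
If the paths meet, we switch at a common point.
Otherwise $\pi(l)<\pi'(l)$ and $\pi(l+1)>\pi'(l+1)$ for some $l$.
Let $d,d'$ be the increments of the paths at this step, and let $\xi,\xi'$ be the web steps at $(l,\pi(l))$ and $(l,\pi'(l))$.
The increment $e=\pi(l+1)-\pi'(l)$ lies between $d'$ and $d$.
Hence $e\in S$ and $|e-\xi'|\le\max(|d'-\xi'|,|d-\xi|+\rho)$.
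Follow $\pi'$ until time $l$, make the step $e$, and then follow $\pi$.
The other switch is symmetric.
\end{proof}

It follows that, for lattice points $z_1,z_2,z_3$ with non-decreasing times,
\begin{equation}\label{triangle}
H(z_1;z_3)\le H(z_1;z_2)+H(z_2;z_3)+\lceil\rho/J\rceil.
\end{equation}
Indeed, an optimal path for $H(z_1;z_2)$ ends at or above $z_2$. Continue it by a web path $\pi'$.
Either $\pi'$ ends at or above $z_3$, or Lemma~\ref{lem:cross} applies to $\pi'$ and an optimal path $\pi$ for $H(z_2;z_3)$.

If $\zeta$ is bounded, \eqref{triangle} always holds with $\rho$ the diameter of its support.
In general, on $\Omega_n$ and for $J\le2\lambda$, it holds with $\rho=2\lambda$ and with $\min(H,n)$ in place of $H$, for all points within $O(n)$ of the origin.

\subsection{Boundaries as reflected walks}

We extract an independent random walk from each boundary.
Let $\zeta'_{t,k}$ be further independent copies of $\zeta$. Put $W_k(0)=0$ and
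\begin{equation}\label{defW}
W_k(t+1)-W_k(t)=\begin{cases}\zeta_{(t,R_k(t))}&\text{if $k=0$ or $R_k(t)>R_{k-1}(t)$},\\ \zeta'_{t,k}&\text{otherwise.}\end{cases}
\end{equation}
Let $\F_t$ be generated by the variables $\zeta_{(s,a)}$ and $\zeta'_{s,k}$ with $s<t$.
The sites used in the first case of \eqref{defW} are distinct and $\F_t$-measurable.
So, given $\F_t$, the increments \eqref{defW} for $k=0,1,\dots$ are independent copies of $\zeta$.
Hence $W_0,W_1,\dots$ are independent random walks, and $R_0=W_0$.

\begin{proposition}\label{prop:reflection}
Let $\Lambda=\frac13\log^{22}n$. With overwhelming probability, uniformly in $J\le2\lambda$,
\[
-\lambda\le R_k(t)-\max_{0\le s\le t}\big(R_{k-1}(s)+W_k(t)-W_k(s)\big)\le2\Lambda
\]
for all $1\le k\le n$ and $0\le t\le n$.
\end{proposition}

The proof is in Section~\ref{s:reflection}.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By induction on $k$, Proposition~\ref{prop:reflection} shows that $R_k(t)$ is within $2k\Lambda$ of
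\[
\max_{0=t_{-1}\le t_0\le\dots\le t_k=t}\ \sum_{j=0}^k\big(W_j(t_j)-W_j(t_{j-1})\big),
\]
where the $t_j$ are integers.
Couple each $W_j$ with a Brownian motion $B_j$ as in \cite{KMT}, independently for different $j$.
With overwhelming probability, $|W_j(\lfloor s\rfloor)-v\lfloor s\rfloor-\sigma B_j(s)|\le\lambda$ for all $j\le n$ and all real $s\in[0,n]$.
The maximum above is then within $2(k+1)\lambda$ of $vt+\sigma L_k(t)$.
Finally, $2\Lambda+2\lambda\le\log^{22}n$.
\end{proof}

We also need a rough bound which holds on every scale.

\begin{lemma}\label{lem:rise}
There is $c_0>0$, not depending on $J$, such that for all integers $1\le j\le c_0T$,
\[
\P\big(R_j(T)<vT+c_0\sqrt{jT}\big)\le e^{-c_0j}.
\]
The symmetric bound holds for the lower boundary of the ball.
\end{lemma}

\begin{proof}
Balls grow with $J$, so let $J=1$.
By Theorem~\ref{thm:strong}, $(R_1(\ell)-R_0(\ell))/\sqrt\ell$ converges in law to the positive variable $\sigma(L_1(1)-L_0(1))$.
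Hence for $\ell\ge\ell_0$ the variables
\[
\ell^{-1/2}\big(\min(R_1(\ell),R_0(\ell)+\sqrt\ell)-v\ell\big)
\]
have mean at least $c$. By \eqref{bernstein} they have a uniformly bounded exponential moment.

Split $[0,T]$ into $j$ intervals of length $\lfloor T/j\rfloor$ or $\lceil T/j\rceil$. These lengths are at least $\ell_0$ if $c_0$ is small.
In each interval, move to the highest point that can be reached at cost at most one.
The displacements are independent, and each has the law of $R_1(\ell)$ for the corresponding length $\ell$.
Chernoff's bound gives the claim.
For the lower boundary, replace $\zeta$ and $S$ by $-\zeta$ and $-S$.
\end{proof}

\section{The KPZ limit}\label{s:KPZ}

In Subsections~\ref{ss:one}--\ref{ss:main} we assume \eqref{range}, and we replace $H$ by $\min(H,n)$ in \eqref{defHn}.
On compact sets this affects only values of $\cH_n$ below $-\sqrt n$, so it does not affect convergence.
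In Subsections~\ref{ss:one} and~\ref{ss:chain} we also let $J=J_n\le2\lambda$ depend on $n$.
With $\beta=\lceil2\lambda/J\rceil$, inequality \eqref{triangle} gives
\begin{equation}\label{triangle2}
\cH_n(o;q)\ge\cH_n(o;p)+\cH_n(p;q)-\beta m^{-2/3}\qquad\text{on }\Omega_n,
\end{equation}
for time-ordered $o,p,q$ in any fixed bounded set.
The upper bound in \eqref{range} enters through
\begin{equation}\label{small}
m^2\log^{22}n=o\big(\sqrt n\,m^{-1/3}\big).
\end{equation}

\subsection{Distances from one point}\label{ss:one}

\begin{lemma}\label{lem:one}
For each $p$, the finite-dimensional distributions of $\cH_n(p;\cdot)$ converge to those of $\cL(p;\cdot)$.
\end{lemma}

\begin{proof}
Translate the web so that $[p]$ is the origin. Then $[p+(y,t)]$ becomes a point $(T,b)$ with
\[
T=nt+O(1),\qquad b=vT+2\sigma\sqrt n\,(tm+ym^{1/3})+O(1).
\]
By \eqref{inverse}, $\cH_n(p;p+(y,t))\ge a$ if and only if $R_k(T)\ge b$, where $k=\lfloor tm^2+2ym^{4/3}-am^{2/3}\rfloor$.
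Apply Theorem~\ref{thm:strong} with $Cn$ in place of $n$.
By \eqref{small} and Brownian scaling, $m^{1/3}(R_k(T)-b)/(\sigma\sqrt n)$ is within $o(1)$, in probability, of a variable with the law of
\begin{equation}\label{onepoint}
m^{1/3}\big(L_k(T/n)-2tm-2ym^{1/3}\big).
\end{equation}
This holds jointly for finitely many triples $(y,t,a)$.

Put $N=\lceil m^2\rceil$, $t'=k/N$ and $y'=(T/n-t')N^{1/3}/2$. Then $t'\to t$, $y'\to-y$ and
\[
2t'\sqrt N+2y'N^{1/6}=(t'+T/n)\sqrt N=2tm+2ym^{1/3}-am^{-1/3}+O(1/m).
\]
By \eqref{DOV} at $(y',t')$, the variables \eqref{onepoint} converge jointly to $\cL(0,0;-y,t)-a$.
These limits have no atoms, so the joint probabilities of the events $R_k(T)\ge b$ converge.
The symmetries of $\cL$ finish the proof.
\end{proof}

\begin{lemma}\label{lem:tail}
There is $\delta_0>0$ such that, whenever $m^{-3/2}\le\delta\le\delta_0$ and $|z|\le2\delta^{2/3}$,
\[
\P\big(\cH_n(x,s;x+z,s+\delta)<-\delta^{1/4}\big)\le C\exp(-c\delta^{-1/4})+n^{-10}.
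\]
\end{lemma}

\begin{proof}
After a translation, the event is $R_k(T)<b$ with
\[
k=\lfloor\delta m^2+2zm^{4/3}+\delta^{1/4}m^{2/3}\rfloor,\qquad T=n\delta+O(1),\qquad b\le vT+2\sigma\sqrt{n\delta\kappa}+1,
\]
where $\kappa=(\delta m+zm^{1/3})^2/\delta$.
Since $\delta m^2\ge m^{1/2}$ and $\delta^{-3/4}m^{-4/3}\le m^{-5/24}$, both $k$ and $\kappa$ equal $(1+o(1))\delta m^2$.
For small $\delta_0$ we have $z^2/\delta\le\delta^{1/4}/2$. Thus $k+1\ge\kappa+\delta^{1/4}m^{2/3}/2$, and
\[
2\sqrt{k+1}-2\sqrt\kappa\ge c\,\delta^{-1/4}m^{-1/3}.
\]
Outside an event of probability $n^{-10}$, Theorem~\ref{thm:strong} shows that $R_k(T)<b$ implies
\[
T^{-1/2}L_k(T)\le2\sqrt\kappa+CkT^{-1/2}\log^{22}n.
\]
The last term is $o(m^{-1/3})$ by \eqref{small}.
Now use \eqref{LR} with $\eps=c\,\delta^{-3/4}m^{-4/3}$, for which $k^2\eps^3\asymp\delta^{-1/4}$.
\end{proof}

\subsection{Convergence when crossings are cheap}\label{ss:chain}

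\begin{proposition}\label{prop:cheap}
If $\beta\log m=o(m^{2/3})$, then $\cH_n\to\cL$ locally uniformly in law.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:one}, the restrictions of $\cH_n$ to the rational points are tight.
Every subsequential limit satisfies the assumptions of Theorem~\ref{thm:DZ}.
The first one follows from \eqref{triangle2} and the third one from Lemma~\ref{lem:one}.
The second one holds because $H(i,\cdot;j,\cdot)$ depends only on the steps at times $i,\dots,j-1$.
So we can choose a coupling in which $\cH_n\to\cL$ almost surely at all rational points.

We extend the convergence by chaining. For $p=(x,s)$ and $l\ge1$, let
\[
p_l^\pm=\big(4^{-l}\lfloor4^lx\rfloor,\ 8^{-l}(\lfloor8^ls\rfloor\pm2)\big).
\]
Fix a bounded set $U\subset\R^2$.
We claim that there are $\eps_l\to0$ such that, for each large $l$ and all $n\ge n_0(l)$, with probability at least $1-\eps_l$,
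\begin{equation}\label{chain}
\cH_n(p_l^-;p)\ge-C8^{-l/4}\quad\text{and}\quad\cH_n(p;p_l^+)\ge-C8^{-l/4}\qquad\text{for all }p\in U.
\end{equation}

Let $l_n$ be the largest integer with $8^{-l_n}\ge m^{-3/2}$.
For $l\le j<l_n$, consider the pairs $(p_j^-;p_{j+1}^-)$ and $(p_{j+1}^+;p_j^+)$.
Their time differences lie between $\frac34\cdot8^{-j}$ and $3\cdot8^{-j}$, and their space differences are at most $4^{-j}$.
As $p$ varies in $U$, there are at most $C32^j$ such pairs.
By Lemma~\ref{lem:tail}, $\cH_n\ge-C8^{-j/4}$ on all these pairs for all $l\le j<l_n$, except with probability
\[
C\sum_{j\ge l}32^j\exp(-c8^{j/4})+o(1).
\]

It remains to treat the last scale. Put $\delta=8^{-l_n}\asymp m^{-3/2}$ and $T=n\delta$.
Consider one cell, that is, the set of all $p$ with a given pair $p^\pm=p^\pm_{l_n}$.
The times of the points $[p]$ lie in an interval $[i_0,i_1]$ of length $T+O(1)$.
The time of $[p^-]$ is $i_0-2T+O(1)$, and that of $[p^+]$ is $i_1+T+O(1)$.
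Let $h$ be the height of $[p^-]$.
The heights of $[p]$ and $[p^+]$ are within $w=C_1m^{1/4}\sqrt T$ of $h$, for a constant $C_1$.
Let $k=\lceil C_2m^{1/2}\rceil$ with $C_2$ large.
By Lemma~\ref{lem:rise} and \eqref{bernstein}, the following two paths of cost at most $k$ exist, except with probability $C\exp(-cm^{1/2})$.
\begin{itemize}
\item The first starts at $[p^-]$ and reaches height at least $h+2w$ at time $i_0$. It then follows the web and stays above height $h+w$ until time $i_1$.
\item The second starts at time $i_0$ from the highest site of height at most $h-2w$. It follows the web, with heights in $[h-4w,h-w]$, until time $i_1$. It then rises, and ends at or above $[p^+]$.
\end{itemize}
The first path gives $H([p^-];[p])\le k$ for all $p$ in the cell.
The second passes below each $[p]$, so \eqref{triangle} gives $H([p];[p^+])\le k+\beta$ on $\Omega_n$.
The centring terms in \eqref{defHn} are $O(m^{1/2})$ for these pairs.
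There are $O(m^{5/2})$ cells.
Hence, with probability tending to one, $\cH_n(p^-;p)$ and $\cH_n(p;p^+)$ are at least $-o(1)$, uniformly in $p\in U$.

Summing over the scales by \eqref{triangle2} costs $l_n\beta m^{-2/3}=o(1)$. This proves \eqref{chain}.

Let $K\subset\R^4_\uparrow$ be compact, and let $l$ be so large that $p_l^+$ precedes $q_l^-$ for all $(p;q)\in K$.
By \eqref{chain} and \eqref{triangle2}, with probability at least $1-\eps_l-o(1)$,
\[
\cH_n(p_l^+;q_l^-)-C8^{-l/4}\le\cH_n(p;q)\le\cH_n(p_l^-;q_l^+)+C8^{-l/4}\qquad\text{for all }(p;q)\in K.
\]
The two bounds involve finitely many rational points, at which $\cH_n\to\cL$.
Let $n\to\infty$ and then $l\to\infty$, and use the uniform continuity of $\cL$ near $K$.
\end{proof}

\subsection{The general case}\label{ss:main}

We return to a fixed $J$. Let
\begin{equation}\label{gw}
g=\lfloor n/\log^{20}n\rfloor,\qquad w=2\sqrt n/\log^8n.
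\end{equation}
If $h$ is the height of $[x,s]$, then
\begin{equation}\label{centring}
sm^2+2xm^{4/3}=\frac{mh}{\sigma\sqrt n}-sm^2+O(m/\sqrt n).
\end{equation}
Suppose that $m\le\log^4n$, and move a lattice point by $O(g)$ in time and by $O(w)$ in height.
Then its rescaled coordinates $(x,s)$ and the quantity \eqref{centring} change by $o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\ge\log^4n$, then Proposition~\ref{prop:cheap} applies because $\beta\le2\lambda$.
After splitting the sequence in two, we may therefore assume that $m\le\log^4n$.

Let $\wt H$, $\wt R_k$ and $\wt\cH_n$ be defined from the same web with jump range $2\lambda$.
Then $\wt R_k\ge R_k$ and $\wt\cH_n\ge\cH_n$.
For this model $\beta=1$, so Proposition~\ref{prop:cheap} gives a coupling with $\wt\cH_n\to\cL$.
We need a matching lower bound for $\cH_n$ on a compact set $K$.

Let $k\le Cm^2$ and $T\le Cn$, and let $\phi$ be the truncation to $[-n^2,n^2]$.
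Theorem~\ref{thm:strong} compares both $R_k(T)$ and $\wt R_k(T)$ with $vT+\sigma L_k(T)$. Therefore
\[
\E\big(\phi(\wt R_k(T))-\phi(R_k(T))\big)\le\log^{31}n.
\]
The variable inside is non-negative, and $\phi$ has no effect on $\Omega_n$. By Markov's inequality,
\begin{equation}\label{compare}
\P\big(\wt R_k(T)-R_k(T)>n^{1/4}\big)\le n^{-1/5}.
\end{equation}

Consider the lattice points with time in $g\Z\cap[-Cn,Cn]$ and height in $[-Cm\sqrt n,Cm\sqrt n]$.
Call such a point \emph{old} if it is reached by a web path started $g$ steps earlier.
By the third consequence of \eqref{coal}, the mean number of old points is at most a power of $\log n$.
Being old is independent of the later steps.
Apply \eqref{compare} to the balls around all old points, for all $k\le Cm^2$ and all multiples $T\le Cn$ of $g$.
With probability tending to one, the two boundaries differ by at most $n^{1/4}$ in all these cases.

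Assume this event and $\Omega_n$, and let $(p;q)\in K$.
Follow the web from $[p]$ until the second later time in $g\Z$. This leads to an old point $z$.
At the last time in $g\Z$ before that of $[q]$, let $z'$ be the lowest site whose height exceeds the height of $[q]$ by at least $2w$.
On $\Omega_n$, a web path changes its height by at most $w$ in $2g$ steps.
So $z=[p']$ and $z'=[q']$, where $p'$ and $q'$ are within $o(1)$ of $p$ and $q$, and the centring changes by $o(1)$.

Since $\wt\cH_n\to\cL$, with probability tending to one $k=\wt H(z;z')$ is at most $Cm^2$ for all $(p;q)\in K$.
Hence the original model has a path of cost at most $k$ from $z$ which ends at most $n^{1/4}\le w$ below $z'$.
Continued along the web, it ends at or above $[q]$.
Thus $H([p];[q])\le\wt H(z;z')$, that is,
\[
\cH_n(p;q)\ge\wt\cH_n(p';q')-o(1)
\]
uniformly on $K$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
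The last proof gives a function $\cM_n\ge\cH_n$, equal to $\cH_n$ or to $\wt\cH_n$, which converges to the same $\cL$ and satisfies \eqref{triangle2} with error $o(1)$.
By passing to subsequences we may assume that both convergences are almost sure, and that $\Omega_n$ holds for all large $n$.

For $o_n=(\bar\pi_n(r_n),r_n)$, the point $[o_n]$ lies on $\pi_n$.
Hence $\cM_n(p;o_n)+\cM_n(o_n;q)\ge\cH_n(p;q)$.
Suppose that $o_n\to o=(z,r)$, and put $p_\eps=(x,s-\eps)$ and $q_\eps=(y,t+\eps)$. Then \eqref{triangle2} yields
\[
\cL(p_\eps;o)+\cL(o;q_\eps)\ge\cL(p_\eps;p)+\cL(p;q)+\cL(q;q_\eps).
\]
By \cite[Corollary 10.7]{DOV}, $\cL(x',s';y',t')+(x'-y')^2/(t'-s')\to0$ as $t'-s'\to0$, uniformly on bounded sets.
Letting $\eps\to0$, we find that $o=p$ if $r=s$, that $o=q$ if $r=t$, and otherwise that $\cL(p;o)+\cL(o;q)\ge\cL(p;q)$.
Almost surely, geodesics exist between all pairs of points, and the one from $p$ to $q$ is unique and continuous \cite[Sections 12 and 13]{DOV}.
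So $o$ lies on this geodesic.

Finally, $\bar\pi_n(s)\to x$, and the jumps of $\bar\pi_n$ have size $O((\lambda+m^2)/(\sqrt n\,m^{1/3}))=o(1)$.
If $\bar\pi_n$ left a fixed neighbourhood of the geodesic for infinitely many $n$, the first exit points would have a finite limit point off the geodesic.
This is impossible.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In this model $a\mapsto a+\zeta_{(t,a)}$ is non-decreasing, and $S=\Z$.
Distinguishing whether or not the last step has cost zero, we get
\[
R_k(t+1)=\max\big(R_k(t)+\zeta_{(t,R_k(t))},\,R_{k-1}(t+1)+J\big),\qquad k\ge1,
\]
and $R_k(1)=\zeta_{(0,0)}+Jk$.
For $t\ge1$ the sites $R_k(t)$ are distinct, so the variables $\zeta_{(t,R_k(t))}$ are independent.
It follows that the law of $R_k(n)-Jk$ does not depend on $J$.

Suppose that \eqref{mainlimit} holds for two values $J<J'$.
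Let $k=\lfloor m^2\rfloor$ and $y_n=-am^{-2/3}$, where $a>0$ is a constant.
The point $[y_n,1]$ lies at most $a\sqrt n\,m^{-1/3}+1$ below $[0,1]$.
By the assumption on $m$, this is at most $k$ if $a$ is small.
The events $\cH_n(0,0;0,1)\ge0$ and $\cH_n(0,0;y_n,1)\ge-2a$ say that $(n,R_k(n))$ is at or above $[0,1]$ and $[y_n,1]$, respectively.
Hence, with superscripts for the jump range,
\[
\P\big(\cH^{J'}_n(0,0;0,1)\ge0\big)\ge\P\big(\cH^J_n(0,0;y_n,1)\ge-2a\big).
\]
In the limit, $\P(\cL(0,0;0,1)\ge0)\ge\P(\cL(0,0;0,1)\ge-2a)$, which is false.
\end{proof}

\section{The distance between two points}\label{s:point}

\subsection{Hypograph convergence}

\begin{proof}[Proof of Theorem~\ref{thm:point}(a)]
Since $\cD_n\le\cH_n$, the upper bound follows from Theorem~\ref{thm:main}.
For the lower bound, let the minimum that defines $H([p];[y,t])$ be attained at $[y',t]$ with $y'\ge y$.
Then $H([p];[y+z,t])$ is constant for $0\le z\le y'-y$. For these $z$,
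\[
\cH_n(p;y+z,t)=\cH_n(p;y,t)+2zm^{2/3}.
\]
If $y'\ge y+m^{-2/3}$, then $\cH_n$ increases by $2$ over the distance $m^{-2/3}$.
By Theorem~\ref{thm:main} and the continuity of $\cL$, with probability tending to one this happens nowhere in a given compact set.
So $y'<y+m^{-2/3}$, and $\cD_n(p;y',t)=\cH_n(p;y',t)\ge\cH_n(p;y,t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Br}]
The Brownian web distance differs by at most one from its lower semicontinuous version \cite[Section 3.1]{VV}, so we may use the latter.
Define $\cH^\Br_m$ like $\cD^\Br_m$, with the half-line above the endpoint as the target.
The previous proof applies word for word once we know that $\cH^\Br_m\to\cL$ locally uniformly in law.

Take $\zeta$ uniform on $S=\{0,1\}$, and write $\cH_{n,m}$ for \eqref{defHn} with $m$ fixed.
By \cite[Proposition 2.1 and Theorem 2.3]{RVV}, there is a coupling in which the diffusively rescaled $H$ converges almost surely, in the epigraph sense, to the Brownian web distance to half-lines.
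Thus for each $u\in\R^4_\uparrow$ and each sequence $u_n\to u$ we have $\limsup_n\cH_{n,m}(u_n)\le\cH^\Br_m(u)$, and $\cH_{n,m}(u_n)\to\cH^\Br_m(u)$ for some such sequence.
For an open box $Q$ with compact closure in $\R^4_\uparrow$, it follows that
\begin{equation}\label{box}
\limsup_{n\to\infty}\inf_Q\cH_{n,m}\le\inf_Q\cH^\Br_m\le\sup_Q\cH^\Br_m\le\liminf_{n\to\infty}\sup_Q\cH_{n,m}.
\end{equation}

Let $m_j\to\infty$, and let the compact sets $K_j$ exhaust $\R^4_\uparrow$.
Cover $K_j$ by finitely many such boxes of diameter at most $1/j$.
By \eqref{box}, we can choose increasing $n_j\ge m_j^5$ such that, with probability at least $1-1/j$,
\[
\inf_Q\tanh\cH_{n_j,m_j}-1/j\le\tanh\cH^\Br_{m_j}\le\sup_Q\tanh\cH_{n_j,m_j}+1/j
\]
on each of these boxes.
Theorem~\ref{thm:main} applies along $(n_j,m_j)$. As $\cL$ is continuous, $\cH^\Br_{m_j}\to\cL$.
\end{proof}

\subsection{The cost of hitting a point}

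In this subsection $\zeta$ is bounded, and $\rho$ is the diameter of its support.
The next two lemmas show that hitting a point has logarithmic cost.
For simple walks, bounds of this order were obtained from the dual web in \cite[Theorem 1.11]{VV}.

\begin{lemma}\label{lem:upper}
For all large $T$, we have $\E\exp\big(cD(-T,\lfloor-vT\rfloor;0,0)\big)\le T^C$.
\end{lemma}

\begin{proof}
Choose $c_1>0$ so that $[v-c_1,v+c_1]$ lies in the convex hull of the support of $\zeta$.
Any point at time $-t$ with absolute height at most $c_1t$ is joined to the origin by a path with increments in this hull.
Such a path costs at most $\rho t$.

Let $T_j=\lfloor2^{-j}T\rfloor$, and let $j_*$ be the last index with $T_j\ge T_*$, where $T_*$ is a large constant.
Let $Y_j$ be the web path from $(-T_j,\lfloor-vT_j\rfloor)$.
Put $z_0=(-T,\lfloor-vT\rfloor)$ and $z_{j+1}=(-T_{j+1},Y_j(-T_{j+1}))$.
Write $h_j$ for the height of $z_j$, and $X_j=D(z_j;z_{j+1})$.
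For $j<j_*$ and integers $1\le u\le c_0T_j/2$ we claim that
\begin{equation}\label{Xtail}
\P(X_j>u+\rho)\le Ce^{-cu}.
\end{equation}

The point $z_j$ is independent of the later steps.
By Lemma~\ref{lem:rise} and \eqref{bernstein}, the following holds except with probability $Ce^{-cu}$.
We have $|h_j|+|h_{j+1}|\le c_0\sqrt{uT_j/2}$, and there are two paths from $z_j$ of cost at most $u$ which gain and lose at least this much height by time $-T_{j+1}$.
One of them ends at or above $z_{j+1}$, and the other at or below it.
So one of them meets or crosses $Y_j$, and Lemma~\ref{lem:cross} gives \eqref{Xtail}.

Call $j$ bad if $X_j>c_0T_j/2+\rho$ or $|h_{j+1}|>c_1T_{j+1}$. This has probability at most $Ce^{-cT_j}$.
Let $X_j'=\rho T_j$ if $j$ is bad, and $X_j'=X_j$ otherwise.
The $X_j'$ have a uniformly bounded exponential moment.
Travel through $z_0,z_1,\dots$ up to the first bad index, or up to $j_*$ if there is none.
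At this index $|h_j|\le c_1T_j$, so we can finish at cost $\rho T_j$. Hence
\[
D(z_0;0,0)\le\rho T_{j_*}+\sum_{j<j_*}X_j'.
\]
The variable $X'_j$ depends only on the steps at times in $[-T_{j-1},-T_{j+1})$, where $T_{-1}=T$.
So the terms with $j$ of a given parity are independent.
Since $j_*\le\log_2T$ and $T_{j_*}\le2T_*$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
For all large $T$, we have $\P\big(\min_aD(-T,a;0,0)\ge c\log T\big)\ge1/2$.
\end{lemma}

\begin{proof}
First, $\E(R_k(t)-vt)^+\le C(k+1)\sqrt t$ for all $k\ge0$ and $t\ge1$.
For $k>t$ or bounded $t$, this follows from the deterministic bound $R_k(t)-vt\le\rho t+Jk$.
Otherwise we combine that bound with Theorem~\ref{thm:strong} for $n=t$.

Fix a time interval of length $t$, a real $h$ and $d>0$.
Suppose that some path of cost at most $k$ on this interval goes from height at most $h$ to height at least $h+d$.
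By \eqref{triangle}, a path of cost at most $k+\rho$ from the highest site of height at most $h$ then gains height at least $d$.
By Markov's inequality, this has probability at most
\begin{equation}\label{move}
C(k+1)\sqrt t/d.
\end{equation}
The same bound holds for downward moves.

Let $K\ge1$ and the integer $A\ge16$ be constants.
Put $T_{-1}=0$ and $T_j=A^j$ for $j\ge0$, and call $[-T_j,-T_{j-1}]$ layer $j$.
Given $j\ge0$, let $d_i=2^{-i}KA^{j/2}$. Call $j$ good if both of the following hold.
\begin{enumerate}
\item For each $0\le i\le j$, no path of cost at most $i$ on layer $j-i$ starts at absolute height greater than $d_i$ and ends at absolute height at most $d_{i+1}$.
\item No web path started at time $-T_{j+1}$ has absolute height at most $d_0$ at time $-T_j$.
\end{enumerate}
By \eqref{move}, the first condition fails with probability at most $\sum_iC(i+1)2^iA^{-i/2}/K\le C/K$.
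By the third consequence of \eqref{coal}, the second fails with probability at most $CK/\sqrt A$.
Choose $K$ and then $A$ so that the sum of these bounds is at most $1/4$.
With probability at least $1/2$, at least half of the indices $0\le j<j_*=\lfloor\log_AT\rfloor$ are good.

Take any path from time $-T$ to the origin, and let $k_l$ be its cost on layer $l$.
Suppose that $j$ is good and that $k_{j-i}\le i$ for all $0\le i\le j$.
Going backwards from the origin, the first condition shows that the path has absolute height at most $d_0$ at time $-T_j$.
The second condition then gives $k_{j+1}\ge1$.
So for each good $j$ there is a layer $l$ with $k_l\ge1$ and $-1\le j-l<k_l$.
A given $l$ serves at most $k_l+1\le2k_l$ values of $j$.
Hence the path costs at least $j_*/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}(b)]
Let $(p;q)$ range over a compact set, and write $[p]=(i,a)$, $[q]=(j,b)$ and $T=j-i$.
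There are polynomially many such pairs of lattice points.
By Lemma~\ref{lem:upper}, with probability tending to one, each $(j,b)$ is reached from $(i,b+\lfloor-vT\rfloor)$ at cost at most $C\log n$.
This path starts above $[p]$, because the height of $[q]$ exceeds that of $[p]$ by order $m\sqrt n$.
An optimal path for $H([p];[q])$ ends at or above $[q]$.
Lemma~\ref{lem:cross} applies to these two paths and gives
\[
0\le\cH_n-\cD_n\le Cm^{-2/3}\log n.
\]
So $\cD_n\to\cL$ if $m/(\log n)^{3/2}\to\infty$.

Conversely, suppose that $m^{2/3}\le C\log n$ along a subsequence.
Let $p=(0,0)$ and $q=(0,1)$, and assume that $\cD_n(p;q)\to\cL(p;q)$ in law.
The larger variable $\cH_n(p;q)$ has the same limit law, so
\begin{equation}\label{contra}
D([p];[q])-H([p];[q])=o(m^{2/3})\qquad\text{in probability.}
\end{equation}
Let $T=\lfloor n^{1/4}\rfloor$, and let $z$ be the point at time $n-T$ on an optimal path for $D([p];[q])$.
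With probability tending to one this path costs at most $2m^2$.
The heights of $z$ and $[q]$ then differ by at most $\rho T+2Jm^2$.
By Theorem~\ref{thm:main} and the remark after \eqref{centring}, $H([p];z)=H([p];[q])+o(m^{2/3})$ in probability.
On the other hand, Lemma~\ref{lem:lower} gives
\[
D([p];[q])\ge H([p];z)+c\log n
\]
with probability at least $1/2-o(1)$. This contradicts \eqref{contra}.
\end{proof}

\section{Proof of the approximate reflection}\label{s:reflection}

This section proves Proposition~\ref{prop:reflection}.
Write $O_k=R_k-W_k$, so that $O_0=0$.
While $R_k$ is far above $R_{k-1}$, the process $O_k$ grows only when another web path overtakes the boundary.
We sort these events by the time for which the two competing paths have followed the web.
On each dyadic scale there are few of them, because old web paths are sparse and young ones must come from near $R_{k-1}$.

\subsection{Three probabilistic estimates}

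None of the bounds below depends on $J$.

\begin{lemma}\label{lem:monotone}
If $R_k(t)>R_{k-1}(t)$, then $O_k(t+1)\ge O_k(t)$.
With overwhelming probability, $O_k(t)-O_k(s)\ge-\lambda$ for all $k\le n$ and $0\le s\le t\le n$.
\end{lemma}

\begin{proof}
The first claim holds because a path can follow the web from $(t,R_k(t))$.
If $R_k(t)=R_{k-1}(t)=a$, then $(t,a)$ is reached at cost at most $k-1$, and one more jump is available. Hence
\[
O_k(t+1)-O_k(t)\ge\zeta_{(t,a)}+\mathbf 1\{\zeta_{(t,a)}+1\in S\}-\zeta'_{t,k}.
\]
Given $\F_t$, the right side has a fixed law with an exponential moment.
Its mean is positive, since $\zeta$ is not constant and $S$ is an interval.
So $\exp(-\gamma O_k)$ is a supermartingale for a small constant $\gamma>0$.
Therefore $\P(O_k(t)-O_k(s)<-\lambda)\le e^{-\gamma\lambda}$, and a union bound finishes the proof.
\end{proof}

In the rest of this section, $\tau\le n$ is a power of two.
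Given $\tau$ and a lattice point $(b,a)$, the \emph{strip} is the set of lattice points whose height is within $4\lambda\sqrt\tau$ of the height of $(b,a)$.
Call a time $u\in[b,b+\tau)$ an \emph{encounter} for $(\tau,b,a)$ if there are two web paths on $[u-\tau,u]$ which stay in the strip and whose distance at time $u$ is between $1$ and $2\lambda$.

\begin{lemma}\label{lem:encounter}
With overwhelming probability, there are at most $C\lambda^6$ encounters for each $(\tau,b,a)$ with $0\le b\le n$ and $|a|\le n^2$.
\end{lemma}

\begin{proof}
We may assume that $\tau>4\lambda$.
It suffices to count the encounters in $[b',b'+\tau/2)$, where $b'=b$ or $b'=b+\tau/2$.
Let $P$ be the set of positions at time $b'$ of the web paths that stay in the strip during $[b'-\tau/2,b']$.
The two paths of any such encounter pass through distinct points of $P$.

The interval $[b'-\tau/2,b']$ contains $\lambda$ non-overlapping intervals of length $\lfloor\tau/(2\lambda)\rfloor$.
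At the beginning of one of them, start web paths from all sites of the strip.
By \eqref{coal}, the mean number of sites that they occupy at its end is at most
\[
1+C\lambda\sqrt\tau\,(\tau/\lambda)^{-1/2}\le C\lambda^{3/2}.
\]
These $\lambda$ numbers are independent, and each of them is at least $|P|$.
By Markov's inequality, $|P|\le2C\lambda^{3/2}$ except with probability $2^{-\lambda}$.

The set $P$ is independent of the steps from time $b'$ on.
Consider the web paths from two of its points.
Whenever their distance is between $1$ and $2\lambda$, \eqref{coal} shows that they coalesce within $C\lambda^2$ steps with probability at least $1/2$.
By the strong Markov property, there are at most $C\lambda^3$ such times, except with probability $2^{-\lambda}$.
There are at most $C\lambda^3$ pairs of points of $P$, which gives the bound $C\lambda^6$.
Finally, there are only polynomially many triples $(\tau,b,a)$.
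\end{proof}

Given $1\le k\le n$, $0\le s_1\le n$ and $\tau$, write
\[
G=R_k-R_{k-1},\qquad V=W_k-W_{k-1},\qquad r=7\lambda\sqrt\tau.
\]
Let $\theta_1$ be the first time $s\ge s_1$ with $G(s)\le r$.
Let $\theta_{i+1}$ be the first time $s\ge\theta_i+r^2$ with $G(s)\le r$.

\begin{lemma}\label{lem:drop}
With overwhelming probability, the following holds for all $k$, $s_1$ and $\tau$.
If $\theta_\lambda<\infty$, then $V(\theta_i+r^2)-V(\theta_i)\le-3r$ for some $i\le\lambda$.
\end{lemma}

\begin{proof}
The $\theta_i$ are stopping times for $(\F_t)$.
After each of them, $V$ is an independent centred random walk with step variance $2\sigma^2$.
By the central limit theorem, each of the $\lambda$ trials succeeds with conditional probability at least $c$.
So the statement fails with probability at most $(1-c)^\lambda$ for given $k$, $s_1$ and $\tau$.
\end{proof}

\subsection{Counting the overtakings}

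\begin{proof}[Proof of Proposition~\ref{prop:reflection}]
Assume $\Omega_n$, the events of Lemmas~\ref{lem:monotone}--\ref{lem:drop}, and that $|\zeta'_{t,k}-v|\le\lambda$ for all $t,k\le n$.
Their intersection has overwhelming probability, and the rest of the proof is deterministic.
Fix $k$ and $t$. For $s\le t$ we have
\begin{equation}\label{identity}
R_k(t)-\big(R_{k-1}(s)+W_k(t)-W_k(s)\big)=G(s)+O_k(t)-O_k(s).
\end{equation}
The right side is at least $-\lambda$ by Lemma~\ref{lem:monotone}, which proves the lower bound.
For the upper bound, suppose to the contrary that \eqref{identity} exceeds $2\Lambda$ for every $0\le s\le t$.

\medskip\noindent\emph{Step 1: an interval with many overtakings.}
Since $G(0)=0$, we have $O_k(t)-O_k(0)>2\Lambda$.
Let $s_0<t$ be the last time with $O_k(t)-O_k(s_0)\ge\Lambda$. Put $s_1=s_0+1$ and $I=[s_1,t]$.
For $s\in I$ we have $O_k(t)-O_k(s)<\Lambda$, and so $G(s)>\Lambda$.
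By Lemma~\ref{lem:monotone}, $O_k$ is non-decreasing on $I$. Thus
\begin{equation}\label{onI}
G(s)>\Lambda\quad\text{and}\quad O_k(s')-O_k(s)<\Lambda\qquad\text{for all }s\le s'\text{ in }I.
\end{equation}

Let $\pi$ be a path from the origin of cost at most $k$. If its step from time $s-1$ to time $s$ has positive cost, then
\begin{equation}\label{birth}
\pi(s)\le R_{k-1}(s)+J\le R_{k-1}(s)+2\lambda.
\end{equation}
Indeed, moving this increment by at most $J$ towards the web step keeps it in $S$ and lowers its cost by one.

Let $s_0\le u<t$. By \eqref{onI} and \eqref{birth}, a path of cost at most $k$ to $(u+1,R_k(u+1))$ ends with a web step.
So $R_k(u+1)=a_u+\zeta_{(u,a_u)}$ for a site $a_u\le R_k(u)$ with $D(0,0;u,a_u)\le k$, and
\[
O_k(u+1)-O_k(u)=a_u-R_k(u)+\zeta_{(u,a_u)}-\big(W_k(u+1)-W_k(u)\big)\le a_u-R_k(u)+2\lambda\le2\lambda.
\]
Call $u\in[s_1,t)$ an \emph{overtaking} if this increment is positive.
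For such $u$ the step of $W_k$ is $\zeta_{(u,R_k(u))}$, so $a_u\ne R_k(u)$. Hence
\begin{equation}\label{close}
1\le R_k(u)-a_u\le2\lambda.
\end{equation}
By the choice of $s_0$, there are at least $\Lambda/(2\lambda)-1$ overtakings.

\medskip\noindent\emph{Step 2: the age of an overtaking.}
For an overtaking $u$, choose paths $\pi$ and $\pi'$ of cost at most $k$ from the origin to $(u,R_k(u))$ and $(u,a_u)$.
Let $s=s(u)$ be the smallest time in $[s_1,u]$ such that both paths follow the web on $[s,u]$.
For $s'\in[s,u]$,
\begin{equation}\label{front}
|R_k(u)-R_k(s')-v(u-s')|\le\lambda\sqrt{u-s'}.
\end{equation}
The upper bound follows from $\Omega_n$ applied to $\pi$, since $\pi(s')\le R_k(s')$.
The lower bound follows from $\Omega_n$ applied to the web path from $(s',R_k(s'))$.

If $s>s_1$, then one of $\pi,\pi'$ satisfies \eqref{birth} at time $s$.
By $\Omega_n$ and \eqref{close}, this gives
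\[
R_k(u)-2\lambda\le R_{k-1}(s)+2\lambda+v(u-s)+\lambda\sqrt{u-s}.
\]
Together with \eqref{front}, we conclude that
\begin{equation}\label{age}
s=s_1\qquad\text{or}\qquad G(s)\le4\lambda+2\lambda\sqrt{u-s}.
\end{equation}
In particular, by \eqref{onI}, $s(u)=u$ is possible only for $u=s_1$.

\medskip\noindent\emph{Step 3: overtakings of a given age.}
Fix $\tau$, and consider the overtakings with $\tau\le u-s(u)<2\tau$.
By \eqref{age}, either $s(u)=s_1$ or $G(s(u))\le r=7\lambda\sqrt\tau$.

We claim that $\theta_\lambda+r^2>t$.
Otherwise Lemma~\ref{lem:drop} gives an interval $[\theta_i,\theta_i+r^2]\subseteq I$ on which $V$ drops by at least $3r$.
Since $G=V+O_k-O_{k-1}$, Lemma~\ref{lem:monotone} and \eqref{onI} then give
\[
G(\theta_i+r^2)\le r-3r+\Lambda+\lambda<\Lambda,
\]
which contradicts \eqref{onI}.

So the set $\{s\in I:G(s)\le r\}$ is covered by the intervals $[\theta_i,\theta_i+r^2)$ with $i\le\lambda$.
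The overtakings under consideration therefore lie in at most $\lambda+1$ intervals of length $r^2+2\tau$.
These are covered by at most $C\lambda^3$ intervals $[b,b+\tau)$ with $b\in\tau\Z$.

Let $u\in[b,b+\tau)$ be one of these overtakings. Then $s(u)\le u-\tau<b\le u$, so \eqref{front} applies with $s'=b$.
With \eqref{close}, it shows that the heights of $\pi$ and $\pi'$ at time $u$ are within $\lambda\sqrt\tau+2\lambda$ of the height of $(b,R_k(b))$.
By $\Omega_n$, they are within $4\lambda\sqrt\tau$ of it on all of $[u-\tau,u]$.
So $u$ is an encounter for $(\tau,b,R_k(b))$.
By Lemma~\ref{lem:encounter}, there are at most $C\lambda^9$ overtakings for this $\tau$.

\medskip
Summing over $\tau$, there are at most $C\lambda^9\log n$ overtakings in total.
With Step 1 this gives $\Lambda\le C\lambda^{10}\log n\le C\log^{21}n$, which is false for large $n$.
\end{proof}

\end{document}
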